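\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*),leftmargin=2.35em,itemsep=0.2em,topsep=0.3em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\newcommand{\eps}{\varepsilon}

\title{\large\bfseries On the Bollob\'as--Erd\H{o}s--Szemer\'edi problem for cliques in multipartite graphs with linearly many parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,r,t+1)$ be the largest minimum degree of a $K_{t+1}$-free $r$-partite graph with parts of size $n$. In 1975, Bollob\'as, Erd\H{o}s and Szemer\'edi asked for its value. Lo, Treglown and Zhao showed that it is attained by a $t$-colorable graph when $r\ge(3t-1)(t-1)$. We prove this for all $r\ge6t$ and all $n$. The linear dependence on $t$ is optimal, as $6$ cannot be replaced by a constant smaller than $2$. Throughout this range we obtain an explicit formula for $f(n,r,t+1)$ with error at most $2(t/r)^2n+r$, and with error at most $r$ for many pairs $(r,t)$. For fixed $r>6t$, we also determine the order of the minimum number of copies of $K_{t+1}$ when the minimum degree exceeds the threshold by $s$. It is either $sn^t$ or $s^2n^{t-1}$, and both orders occur.
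\end{abstract}

\section{Introduction}

Write $\mathcal G_r(n)$ for the family of $r$-partite graphs whose parts $V_1,\ldots,V_r$ all have size $n$. Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES75} considered two questions about this family: which minimum degree forces a clique of a given order, and how many such cliques appear above that degree? For triangles in $\mathcal G_3(n)$ the threshold is $n$. Fang and Xu~\cite{FX26} recently showed that, for $s\ge2$ and large $n$, the least number of triangles at minimum degree $n+s$ lies between $12s^3/5$ and $(1+\sqrt5)s^3+O(s^2)$. For larger cliques, the threshold itself is not known in general.

\begin{problem}[Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES75}]\label{prob:BES}
For integers $n\ge1$ and $r>t\ge2$, determine
\[
f(n,r,t+1)=\max\{\delta(G):G\in\mathcal G_r(n),\ K_{t+1}\not\subseteq G\}.
\]
\end{problem}

Tur\'an's theorem gives $(r-\lceil r/t\rceil)n\le f(n,r,t+1)\le(r-r/t)n$, which settles the case $t\mid r$. Bollob\'as, Erd\H{o}s and Straus~\cite{BESt74} settled the case $t=2$. The case $r=t+1$ is the independent transversal problem, solved by Haxell and Szab\'o~\cite{HS06} and Szab\'o and Tardos~\cite{ST06}. Haxell, Mittal and Zhao~\cite{HMZ25} extended that solution to $r=\Omega((r-t)^2)$.

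Lo, Treglown and Zhao~\cite{LTZ22} solved the case $r\equiv-1\pmod t$. They also introduced the quantity
\[
\delta(n,r,t)=\max\{\delta(G):G\in\mathcal G_r(n),\ \chi(G)\le t\},
\]
which is at most $f(n,r,t+1)$. From the theorem of Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES74} they deduced the following.

\begin{theorem}[\cite{LTZ22}]\label{thm:LTZ}
If $r\ge(3t-1)(t-1)$, then $f(n,r,t+1)=\delta(n,r,t)$.
\end{theorem}

In this range they evaluated $\delta(n,r,t)$ up to an additive constant, and they asked for which $r$ and $t$ the equality holds. Kasugai~\cite{Kas26a,Kas26b} has since completed the case $t=3$.

In this paper, we show that linearly many parts suffice.

\begin{theorem}\label{thm:main}
For all integers $n\ge1$, $t\ge2$ and $r\ge6t$,
\[
f(n,r,t+1)=\delta(n,r,t).
\]
Moreover, if $r>6t$ and $n\ge240rt^2$, then every $K_{t+1}$-free $G\in\mathcal G_r(n)$ with $\delta(G)\ge f(n,r,t+1)-n/(16t^2)$ is $t$-colorable.
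\end{theorem}

The equality fails for $r=2t-2$, $t\ge3$ and large $n$, so the range is optimal up to a factor of three. The first assertion extends to parts of unequal sizes, another question raised in~\cite{LTZ22}; see Theorem~\ref{thm:host}.

For $r\ge6t$, Theorem~\ref{thm:main} turns Problem~\ref{prob:BES} into an optimization over $r\times t$ matrices. Our second result estimates the optimum.

\begin{theorem}\label{thm:value}
Let $t\ge2$ and $r\ge6t$, and write $r=mt-a$ with $0\le a<t$. For integers $0\le w\le a$, let
\[
c_w=\left\lceil\frac{a-w}{m}\right\rceil,\qquad
\eps_w=\frac{a-w-c_w}{m(t-w)-2c_w},
\]
and let $\lambda_0=(m-1)(1-\max_w\eps_w)$.
\begin{enumerate}
\item For every $n\ge1$,
\[
\left(r-1-\lambda_0-\frac2{m^2}\right)n-r\le f(n,r,t+1)\le(r-1-\lambda_0)n.
\]
\item Let $a\ge1$, and write $a=m(c-1)+b$ with $1\le b\le m$. Suppose that $b(t-a)\ge t$. Suppose also that either $b<m$ and $c-1\le(m-b)\lfloor(m-1)/2\rfloor$, or $b=m$ and $c\mid mt$. Then, for every $n\ge1$,
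\[
0\le\left(r-1-\frac{(m-1)(r-c)}{mt-2c}\right)n-f(n,r,t+1)\le r.
\]
\end{enumerate}
\end{theorem}

For $c=1$, the expression in (2) is that of~\cite{LTZ22}. If $m\le t=o(m^3)$, then the hypotheses of (2) hold for all but $o(t)$ values of $a$. They also hold in many cases with $r/t$ bounded. For example, if $r=63k$ and $t=10k$, then $f(n,r,t+1)$ is within $r$ of $(r-1-93/17)n$.

Our third result concerns the counting question. Let $g(n,r,t,s)$ be the least number of copies of $K_{t+1}$ in a graph $G\in\mathcal G_r(n)$ with $\delta(G)\ge f(n,r,t+1)+s$. The function studied in~\cite{FX26} is $g(n,3,2,s)$. Its cubic growth in $s$ never occurs when $r>6t$.

\begin{theorem}\label{thm:count}
For all integers $t\ge2$ and $r>6t$, there is $\kappa\in\{1,2\}$ such that
\[
g(n,r,t,s)=\Theta\bigl(s^{\kappa}n^{t+1-\kappa}\bigr)\qquad\text{for all integers }1\le s\le n,
\]
where the implicit constants depend only on $r$ and $t$. We have $\kappa=1$ if $r\equiv0\pmod t$, and $\kappa=2$ if $r\equiv-1\pmod t$.
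\end{theorem}

Section~\ref{sec:count} gives a finite criterion that determines $\kappa$ for every such pair $(r,t)$. We do not settle Problem~\ref{prob:BES} for $r<6t$, and we do not have a closed formula for $\delta(n,r,t)$ in every case.

Section~\ref{sec:partition} contains our main tool, a partition lemma for graphs of bounded maximum degree. Theorems~\ref{thm:main}, \ref{thm:value} and~\ref{thm:count} are proved in Sections~\ref{sec:main}, \ref{sec:value} and~\ref{sec:count}.

We use the following notation. The neighborhood of a vertex $v$ is $N(v)$, and we put $N[v]=N(v)\cup\{v\}$ and $N[I]=\bigcup_{v\in I}N[v]$. A vertex counts as its own nonneighbor. The independence number and clique number are denoted by $\alpha$ and $\omega$, and $[k]=\{1,\ldots,k\}$. An \emph{independent transversal} of a family of disjoint vertex sets is an independent set consisting of one vertex from each of them.

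\section{A partition lemma for the proof of Theorem~\ref{thm:main}}\label{sec:partition}

Let $H$ be a graph with $\alpha(H)\le t$ in which every closed neighborhood has at most $D$ vertices. Then $|V(H)|\le tD$. The Andr\'asfai--Erd\H{o}s--S\'os theorem says that $t$ cliques cover $H$ if $|V(H)|>(t-1/3)D$. This narrow window is the source of the quadratic bound in Theorem~\ref{thm:LTZ}. The following lemma needs no assumption on $|V(H)|$.

\begin{lemma}\label{lem:partition}
Let $H$ be a graph with $\alpha(H)\le t$ and $|N[v]|\le D$ for every vertex $v$. Then, for some $0\le j\le t$, there are $j$ disjoint cliques of $H$ that cover all but at most $\frac56D(t-j)$ vertices.
\end{lemma}

The lemma implies $\alpha(H)\ge|V(H)|/\max\{\omega(H),5D/6\}$. Bounds of this kind are due to Cranston and Rabern~\cite{CR15} for vertex-transitive graphs and to Hou and Wang~\cite{HW26} in general, and we do not claim this consequence as new. It does not suffice for Theorem~\ref{thm:main}, because the color classes of an extremal graph may have different sizes.

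The count that ends our proof comes from Fajtlowicz's bound on the independence number; see~\cite{Faj84}. Independent transversals of cliques with more than $2D/3$ vertices were used by King~\cite{King11}. We need the following form of Haxell's theorem~\cite{Hax01}, and include its standard proof.

\begin{lemma}[Haxell]\label{lem:Haxell}
Let $B_1,\ldots,B_k$ be disjoint vertex sets in a graph, with no independent transversal. Then there are a nonempty set $S\subseteq[k]$ and sets $X,Y\subseteq\bigcup_{i\in S}B_i$ such that $Y$ is independent, $|X|\le|Y|=|S|-1$, and, for each $i\in S$, every vertex of $B_i$ has a neighbor in $(X\cup Y)\setminus B_i$.
\end{lemma}

\begin{proof}
Our set $Y$ will have at most one vertex in each $B_i$, so we may delete all edges inside the sets $B_i$. Passing to a minimal subfamily, we may assume that $B_2,\ldots,B_k$ have an independent transversal.

Consider sequences $(T;x_1,\ldots,x_h)$, where $h\ge0$ and $T$ is an independent transversal of $B_2,\ldots,B_k$, such that the following hold with $Y_j=N(x_j)\cap T$:
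\begin{enumerate}
\item each $x_j$ lies in $B_1$ or in a set $B_i$ that meets $Y_1\cup\cdots\cup Y_{j-1}$;
\item no $x_j$ has a neighbor in $\{x_1,\ldots,x_{j-1}\}\cup Y_1\cup\cdots\cup Y_{j-1}$;
\item $Y_j\ne\varnothing$ for $j<h$.
\end{enumerate}
The sets $Y_j$ are disjoint, so $h\le k$. Choose a sequence for which $(|Y_1|,\ldots,|Y_h|,\infty)$ is lexicographically least.

Suppose that $h\ge1$ and $Y_h=\varnothing$. Then $x_h\notin B_1$, since otherwise $T\cup\{x_h\}$ is an independent transversal of all the sets. So $x_h$ lies in the same set $B_i$ as some $y\in Y_j$ with $j<h$. The sequence $((T\setminus\{y\})\cup\{x_h\};x_1,\ldots,x_j)$ satisfies (1)--(3), with sets $Y_1,\ldots,Y_{j-1},Y_j\setminus\{y\}$. This contradicts our choice. Hence every $Y_j$ is nonempty.

Let $X=\{x_1,\ldots,x_h\}$, $Y=\bigcup_jY_j$ and $S=\{1\}\cup\{i:B_i\cap Y\ne\varnothing\}$. Then $|X|\le|Y|=|S|-1$. A vertex of $\bigcup_{i\in S}B_i$ with no neighbor in $X\cup Y$ could be appended to the sequence, again contradicting our choice.
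\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Fix $D$, and let $H$ be a counterexample, for some $t$, with the fewest vertices. We may assume that $t=\alpha(H)$. Every nonempty independent set $I$ satisfies
\begin{equation}\label{eq:expansion}
|N[I]|>\tfrac56D|I|.
\end{equation}
Indeed, $\alpha(H-N[I])\le t-|I|$. If~\eqref{eq:expansion} failed, the cliques given by the lemma for $H-N[I]$ and $t-|I|$ would also work for $H$ and $t$.

Call a clique \emph{large} if it is maximal and has more than $2D/3$ vertices.

\begin{claim}\label{clm:large}
A vertex outside a large clique has fewer than $D/3$ neighbors in it. Distinct large cliques are disjoint.
\end{claim}

\begin{proof}
Let $K$ be large and $u\notin K$. By maximality, $u$ has a nonneighbor $v\in K$. Inequality~\eqref{eq:expansion} gives
\[
|N(u)\cap K|\le|N[u]\cap N[v]|<2D-5D/3=D/3.
\]
If another large clique $K'$ meets $K$, then $K\cup K'$ lies in one closed neighborhood, so $|K\cap K'|>D/3$. Any vertex of $K'\setminus K$ now contradicts the first assertion.
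\end{proof}

\begin{claim}\label{clm:extend}
Let $K_1,\ldots,K_k$ be distinct large cliques, and let $A_i\subseteq K_i$ satisfy $|A_i|>2D/3$. Let $U$ be an independent set of one or two vertices outside these cliques. Then the sets $B_i=A_i\setminus N[U]$ have an independent transversal.
\end{claim}

\begin{proof}
Suppose not, and take $S,X,Y$ from Lemma~\ref{lem:Haxell}. By Claim~\ref{clm:large}, every $B_i$ is nonempty, so $|S|\ge2$. For $z\in X\cup Y$, let $A(z)$ be the set $A_i$ containing $z$. Then $|N[z]\setminus A(z)|<D/3$. The set
\[
W=N[U]\cup\bigcup_{z\in X\cup Y}\bigl(N[z]\setminus A(z)\bigr)
\]
contains $B_i$, and hence $A_i$, for every $i\in S$. Therefore it contains $N[U\cup Y]$, and
\[
|N[U\cup Y]|\le|W|\le D|U|+\tfrac23D|Y|.
\]
Since $U\cup Y$ is independent, this contradicts~\eqref{eq:expansion} if $|Y|\ge|U|$.

The only remaining case is $|U|=2$ and $|Y|=1$. Write $U=\{u_1,u_2\}$, and assume that $S=\{1,2\}$. Then $X\cup Y=\{x_1,x_2\}$, where $x_i\in B_i$ is adjacent to all of $B_{3-i}$. For $i=1,2$, Claim~\ref{clm:large} gives a vertex $y_i\in A_{3-i}$ adjacent to neither $u_i$ nor $x_i$. The set $I_i=\{u_i,x_i,y_i\}$ is independent, and every vertex of
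\[
M_i=\bigl(N(u_i)\cap(A_1\cup A_2)\bigr)\cup B_{3-i}
\]
lies in the closed neighborhoods of at least two of its vertices. Since $M_1\cup M_2=A_1\cup A_2$,
\[
|N[I_1]|+|N[I_2]|\le6D-|A_1|-|A_2|<5D.
\]
Thus $I_1$ or $I_2$ violates~\eqref{eq:expansion}.
\end{proof}

Consider pairs $(J,\mathcal K)$, where $J$ is an independent set and $\mathcal K$ is a family of large cliques, such that
\begin{equation}\label{eq:pair}
|J|+|\mathcal K|=t\qquad\text{and}\qquad|K\setminus N[J]|>2D/3\quad\text{for every }K\in\mathcal K.
\end{equation}
A maximum independent set and the empty family form such a pair. Choose a pair with $|\mathcal K|$ maximum, and let $R$ be the set of vertices in no member of $\mathcal K$.

By Claim~\ref{clm:extend}, for any independent set $U\subseteq R$ of size one or two, there is an independent set of $|\mathcal K|$ vertices outside $N[J]\cup N[U]$. As $\alpha(H)=|J|+|\mathcal K|$, this has two consequences. First, $R\subseteq N[J]$. Second, for each $w\in J$ the set
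\[
P(w)=\{u\in R:N[u]\cap J=\{w\}\}
\]
is a clique, since otherwise we could replace $w$ by two nonadjacent vertices of $P(w)$ and obtain an independent set of size $t+1$.

Suppose that $|P(w)|>2D/3$. Then $P(w)$ lies in a large clique $K$, and $K\notin\mathcal K$ because $K$ meets $R$. Since $P(w)$ is disjoint from $N[J\setminus\{w\}]$, the pair $(J\setminus\{w\},\mathcal K\cup\{K\})$ satisfies~\eqref{eq:pair}. This contradicts the choice of $\mathcal K$. Hence $|P(w)|\le2D/3$ for every $w\in J$.

A vertex of $R$ that belongs to no $P(w)$ lies in $N[w]$ for at least two vertices $w\in J$. Consequently,
\[
2|R|\le\sum_{w\in J}\bigl(|N[w]|+|P(w)|\bigr)\le\tfrac53D|J|=\tfrac53D(t-|\mathcal K|).
\]
The members of $\mathcal K$ are disjoint by Claim~\ref{clm:large}, so $H$ is not a counterexample.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The equality in Theorem~\ref{thm:main} is the case of the following theorem in which $\Gamma$ is the complete $r$-partite graph with parts of size $n$. The theorem applies equally to every complete multipartite graph on $N$ vertices whose parts have size at most $N/(6t)$.

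\begin{theorem}\label{thm:host}
Let $\Gamma$ be a graph on $N$ vertices with $\delta(\Gamma)\ge(1-\frac1{6t})N$. For every $K_{t+1}$-free spanning subgraph $G$ of $\Gamma$, there is a $t$-colorable spanning subgraph $G'$ of $\Gamma$ with $\delta(G')\ge\delta(G)$.
\end{theorem}

\begin{proof}
Let $D=N-\delta(G)$, and let $H$ be the complement of $G$. Then $\alpha(H)\le t$, and all closed neighborhoods in $H$ have size at most $D$. A maximal independent set dominates $H$, so $N\le tD$.

By Lemma~\ref{lem:partition}, there are disjoint independent sets $W_1,\ldots,W_j$ of $G$ that leave at most $\frac56D(t-j)$ vertices uncovered. If $j<t$, divide these vertices as equally as possible into sets $W_{j+1},\ldots,W_t$. Each of the new sets has fewer than $5D/6+1$ vertices. Let $G'$ consist of the edges of $\Gamma$ between different sets $W_i$.

A vertex of $W_1\cup\cdots\cup W_j$ keeps all its edges of $G$. Every other vertex has degree in $G'$ at least
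\[
\delta(\Gamma)-\frac{5D}6\ge N-\frac D6-\frac{5D}6=\delta(G).\qedhere
\]
\end{proof}

\subsection{Colorings as matrices}

We describe $t$-colorable graphs by matrices, as in~\cite{LTZ22,Kas26a}. Let $X=(x_{ij})$ be a nonnegative $r\times t$ matrix with column sums $\sigma_1,\ldots,\sigma_t$. The \emph{load} of a nonzero column is its sum minus its least positive entry, and a zero column has load $0$. The load of $X$ is the largest load of a column, that is,
\[
\max\{\sigma_j-x_{ij}:x_{ij}>0\}.
\]
Decreasing entries never increases the load.

Let $L(n)$ be the least load of a nonnegative integer $r\times t$ matrix with all row sums $n$. Given color classes $W_1,\ldots,W_t$, put $x_{ij}=|V_i\cap W_j|$. When all permitted edges are present, a vertex of $V_i\cap W_j$ has degree $(r-1)n-(\sigma_j-x_{ij})$. Hence, for $r\ge6t$,
\begin{equation}\label{eq:fL}
f(n,r,t+1)=\delta(n,r,t)=(r-1)n-L(n).
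\end{equation}

Let $\lambda=\lambda(r,t)$ be the least load of a nonnegative real $r\times t$ matrix with all row sums $1$. The minimum exists because the load is lower semicontinuous, and we call a matrix attaining it \emph{optimal}. Each column sum of an optimal matrix is at most $\lambda+1$, so
\begin{equation}\label{eq:lambda}
\lambda\ge r/t-1.
\end{equation}
If $X$ is optimal, we may round up the entries of $nX$ and then decrease entries to restore the row sums. This gives the second inequality in
\begin{equation}\label{eq:round}
\lambda n\le L(n)\le\lambda n+r,
\end{equation}
and the first follows by scaling.

\begin{lemma}\label{lem:columns}
Let $r\ge2t$ and $\gamma\ge0$. If a nonnegative $r\times t$ matrix has all row sums $1$ and load at most $\lambda+\gamma$, then all its column sums are at least $\lambda-2t\gamma$.
\end{lemma}

\begin{proof}
Fix a column, with sum $\sigma$, and let $\gamma/(\lambda+\gamma)<\eta\le1$. Multiply the other columns by $1-\eta$, and move the amounts removed from each row to the fixed column. The other columns now have load less than $\lambda$. Thus the fixed column has load at least $\lambda$, which gives $\sigma+\eta r\ge\lambda$. It follows that $\sigma\ge\lambda-r\gamma/\lambda$, and $r/\lambda\le2t$ by~\eqref{eq:lambda}.
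\end{proof}

\subsection{Stability and sharpness}

We now prove the second assertion of Theorem~\ref{thm:main}. Let $G$ be as in that assertion, and put $\gamma=1/(15t^2)$. Since $r\le n/(240t^2)$, \eqref{eq:fL} and~\eqref{eq:round} give $\delta(G)\ge(r-1-\lambda-\gamma)n$.

Take $D$, $j$ and $W_1,\ldots,W_t$ from the proof of Theorem~\ref{thm:host}. Then $D\le(\lambda+\gamma+1)n$. Since $\delta(G')\ge\delta(G)$, the matrix of this partition, divided by $n$, has load at most $\lambda+\gamma$. If $j<t$, then some $W_i$ has at most $5D/6$ vertices, and Lemma~\ref{lem:columns} gives
\[
\lambda-2t\gamma\le\tfrac56(\lambda+\gamma+1).
\]
Thus $\lambda-5\le(12t+5)\gamma<1/t$, contrary to~\eqref{eq:lambda} and $r>6t$. Hence $j=t$, and $G$ is $t$-colorable. This proves Theorem~\ref{thm:main}.

To see that the equality fails for $r=2t-2$ with $t\ge3$, we use a construction from~\cite{HMZ25}. Start with the complete $r$-partite graph with parts of size $n$, and group its parts into $t-1$ pairs. Mark $x=\lceil(2t-4)n/(2t-3)\rceil$ vertices in each part. Delete all edges between marked vertices of the same pair, and all edges between unmarked vertices of different pairs.

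Each vertex loses at most $x$ edges. A clique with two vertices in one pair contains an unmarked vertex of that pair, so this happens for at most one pair. The graph is therefore $K_{t+1}$-free, and $f(n,r,t+1)\ge(r-1)n-x$. On the other hand, \cite[Proposition~5.1]{LTZ22} gives
\[
\delta(n,r,t)\le(r-1)n-\frac{2t-3}{2t-2}\,n,
\]
which is smaller for large $n$.

\section{Proof of Theorem~\ref{thm:value}}\label{sec:value}

By~\eqref{eq:fL} and~\eqref{eq:round}, it suffices to prove that
\begin{equation}\label{eq:goal}
\lambda_0\le\lambda\le\lambda_0+2/m^2,
\end{equation}
and that $\lambda=(m-1)(1-\eps_0)$ under the hypotheses of (2). Note that $m\ge6$ and that, for $0\le w\le a$,
\begin{equation}\label{eq:eps}
0\le\eps_w\le\frac{a-w}{m(t-w)}\le\frac a{mt}<\frac1m.
\end{equation}

\subsection{The lower bound on \texorpdfstring{$\lambda$}{lambda}}

Since $\lambda_0\le m-1$, we may assume that $\lambda=(m-1)(1-\eps)$ with $\eps>0$. By~\eqref{eq:lambda}, $\lambda>m-2$, so $\eps<1/2$. We must find $w$ with $\eps\le\eps_w$.

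Start with an optimal matrix. Whenever a column has at most $m-1$ positive entries, delete it together with $m-1$ rows that include all these entries. This preserves the remaining row sums and does not increase the load. After $w$ steps, there are $t'=t-w$ columns and $r'=mt'-(a-w)$ rows. Since $r'-(m-1)t'=t-a>0$, there are always enough rows for the next step. For the same reason some rows always remain, and hence so does some column.

When the process stops, every column has at least $m$ positive entries, so its sum satisfies
\[
\sigma_j\le\frac{m\lambda}{m-1}=m(1-\eps).
\]
Thus $r'<mt'$, that is, $w<a$. Put $\mu_j=\sigma_j-\lambda$. Then $\mu_j\le1-\eps$, and every positive entry of column $j$ is at least $\mu_j$.

For $\theta\in(\eps,1/2)$, call column $j$ \emph{light} if $\mu_j<\theta$, \emph{medium} if $\theta\le\mu_j\le1-\theta$, and \emph{heavy} if $\mu_j>1-\theta$. Let $l$, $d$ and $h$ be the respective numbers of columns.

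\begin{claim}\label{clm:light}
For every $\theta\in(\eps,1/2)$, we have $2l+d\ge2c_w$.
\end{claim}

\begin{proof}
Say that a row \emph{meets} a column if their common entry is positive. If a row meets a heavy column, then its other entries sum to less than $\theta$, so it meets no other heavy or medium column. Thus the heavy columns meet at least $mh$ rows, none of which meets a medium column.

The medium columns meet at least $m\lceil d/2\rceil$ rows. This is clear for $d\le2$. For $d\ge3$, their entries sum to more than $d(m-2)\ge m(d+1)/2$, because $m\ge6$. Hence $r'\ge m(h+\lceil d/2\rceil)$, and so $a-w=mt'-r'\le m(l+\lfloor d/2\rfloor)$. This gives $c_w\le l+d/2$.
\end{proof}

Column $j$ contributes $\mathbf 1[\mu_j<\theta]+\mathbf 1[\mu_j\le1-\theta]$ to $2l+d$. The integral of this contribution over $\theta\in(\eps,1/2)$ is the length of $\{\theta\in(\eps,1-\eps):\theta>\mu_j\}$, which is at most $1-\eps-\mu_j$. Integrating Claim~\ref{clm:light}, we obtain
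\[
\sum_j(1-\eps-\mu_j)\ge c_w(1-2\eps).
\]
Therefore
\[
mt'-(a-w)=r'=t'\lambda+\sum_j\mu_j\le mt'(1-\eps)-c_w(1-2\eps).
\]
This rearranges to $\eps\le\eps_w$, so $\lambda\ge\lambda_0$.

\subsection{The construction}

A zero-one matrix with at most $m$ ones in each column shows that $\lambda\le m-1$. It therefore remains to consider $w$ with $\eps_w>0$. For such $w$, put $c=c_w\ge1$, $u=t-w-c$ and $z=mc-(a-w)$. Then $u\ge1$, $z\ge0$ and $r=(m-1)w+mu+z$. For $0<\eps<1/m$, we build a matrix in three steps.
\begin{enumerate}
\item In each of $w$ columns, place $m-1$ entries equal to $1$, using distinct rows throughout.
\item In each of $u$ further columns, place $m$ entries equal to $1-\eps$, again using a new row for every entry.
\item The $mu$ rows of the second step each lack $\eps$, and $z$ rows are still empty. Distribute the missing amounts, of total $mu\eps+z$, among the last $c$ columns.
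\end{enumerate}
The columns of the first two steps have load at most $(m-1)(1-\eps)$. For $\eps=\eps_w$, a direct calculation gives
\begin{equation}\label{eq:balance}
mu\eps+z=cT,\qquad\text{where }T=(m-1)(1-\eps)+\eps.
\end{equation}

If $c=1$, take $\eps=\eps_w$. The last column has sum $T$ and least positive entry $\eps$, so $\lambda\le(m-1)(1-\eps_w)$.

If $c\ge2$, take instead $\eps=(a-w-c)/(m(t-w)-c)$. Then $mu\eps+z=c(m-1)(1-\eps)$, and we give the last $c$ columns equal sums. Thus $\lambda\le(m-1)(1-\eps)$. Since $t-w>a-w>m(c-1)\ge mc/2$, we get from~\eqref{eq:eps} that
\[
\lambda-(m-1)(1-\eps_w)\le(m-1)\eps_w\cdot\frac{c}{m(t-w)-c}
\le\frac{m-1}{m}\cdot\frac2{m^2-2}\le\frac2{m^2}.
\]
This proves~\eqref{eq:goal}.

\subsection{Attaining the bound}

Assume the hypotheses of (2). Then $c=c_0$. The condition $b(t-a)\ge t$ forces $b\ge2$, so $\eps_0>0$.

We first check that $\eps_0=\max_w\eps_w$. Let $1\le w\le a$ and $e=c-c_w$. If $e\ge1$, then $w\ge b+m(e-1)$. So $w\ge be$ in all cases, and by~\eqref{eq:eps},
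\[
\frac{w-e}{mw-2e}\ge\frac{1-1/b}{m}\ge\frac a{mt}\ge\eps_w.
\]
Adding the numerator and denominator of the left side to those of $\eps_w$ gives $\eps_0$. Hence $\eps_0\ge\eps_w$, and $\lambda\ge(m-1)(1-\eps_0)$.

For the reverse inequality, use the construction with $w=0$ and $\eps=\eps_0$. Here $z=m-b$. By~\eqref{eq:balance}, it suffices to give each of the last $c$ columns sum $T$, with all positive entries at least $\eps$.

If $b=m$, then $z=0$ and $c$ divides $mu=m(t-c)$. We give each column $mu/c$ entries equal to $\eps$.

If $b<m$, consider the intervals
\[
[\,i+(2k-1)\eps,\ i+2k\eps\,],\qquad0\le i<z,\quad1\le k\le\lfloor(m-1)/2\rfloor.
\]
By hypothesis there are at least $c-1$ of them. They have length $\eps$, and lie at distance at least $\eps$ from each other and from the integers. We can therefore choose $0=p_0<p_1<\cdots<p_c=z$, with $p_1,\ldots,p_{c-1}$ in distinct intervals, so that $jT-p_j$ is an integer multiple of $\eps$ for every $j$. For $j=c$ this follows from~\eqref{eq:balance}.

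In the $j$th of the last $c$ columns, let the entry in the $i$th empty row be the length of $[p_{j-1},p_j]\cap[i-1,i]$. Each such entry is $0$ or at least $\eps$, and these rows now have sum $1$. The number
\[
k_j=(T-p_j+p_{j-1})/\eps
\]
is a nonnegative integer, because $T>m-2\ge z$. Moreover, $\sum_jk_j=mu$ by~\eqref{eq:balance}. We complete the $j$th column with $k_j$ of the missing amounts $\eps$. Thus
\[
\lambda=(m-1)(1-\eps_0)=\frac{(m-1)(r-c)}{mt-2c},
\]
and Theorem~\ref{thm:value} follows.

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

Fix $r>6t$, so that $\lambda>5$, and write $f=f(n,r,t+1)$. By Lemma~\ref{lem:columns}, all column sums of an optimal matrix are at least $\lambda$. Define
\[
\kappa=\begin{cases}
2&\text{if some optimal matrix has a column with sum exactly }\lambda,\\
1&\text{otherwise.}
\end{cases}
\]
If $r\in\{mt,mt-1\}$, then $\lambda=m-1$ by Section~\ref{sec:value}. For $r=mt$, all column sums of an optimal matrix are at most $m$, and hence equal to $m$. Thus $\kappa=1$. For $r=mt-1$, a zero-one matrix with column sums $m,\ldots,m,m-1$ is optimal. Thus $\kappa=2$.

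\subsection{The upper bound}

Since $f+s\le(r-1)n$, a vertex of degree less than $f+s$ always has a nonneighbor in another part. We start with a $t$-colorable graph and add edges at such vertices until none is left. Every copy of $K_{t+1}$ contains an added edge, so it suffices to add $O(s^\kappa n^{2-\kappa})$ edges.

If the initial graph has minimum degree $f$, then we add at most $rsn$ edges. This settles the case $\kappa=1$, and also the case where $s/n$ is at least a fixed positive constant.

Now let $\kappa=2$ and let $s/n$ be small. Take an optimal matrix $X$ whose last column has sum $\lambda$. Choose color classes with
\[
|V_i\cap W_j|=\lfloor(n-s/\lambda)x_{ij}\rfloor\quad\text{for }j<t,
\]
put all other vertices in $W_t$, and include all permitted edges. The first $t-1$ columns have load at most $\lambda n-s\le L(n)-s$. Hence every vertex outside $W_t$ has degree at least $f+s$.

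We have $|V_i\cap W_t|=x_{it}n+O(s)$ and $|W_t|=\lambda n+O(s)$. So a vertex of $V_i\cap W_t$ has degree at least $f+x_{it}n-O(s)$. This is at least $f+s$ if $x_{it}>0$, as $s/n$ is small. Only $O(s)$ vertices remain, and each needs $O(s)$ new edges. Thus $O(s^2)$ edges suffice.

\subsection{The lower bound}

We use the graph removal lemma (see~\cite{Fox11}): for fixed $k\ge2$, a graph on $O(n)$ vertices with $o(n^k)$ copies of $K_k$ can be made $K_k$-free by deleting $o(n^2)$ edges. Discarding the vertices that lose many edges, we can instead delete $o(n)$ vertices, and $o(n)$ edges at each remaining vertex. We call this \emph{cleaning}.

Suppose that the lower bound fails. Then there is a sequence of graphs $G\in\mathcal G_r(n)$ and integers $1\le s\le n$ such that $\delta(G)\ge f+s$ and $G$ has $o(s^\kappa n^{t+1-\kappa})$ copies of $K_{t+1}$. Each $G$ has at least one copy, so $n\to\infty$. By~\eqref{eq:fL}, every vertex has at most $L(n)-s$ nonneighbors outside its own part. In particular, it has at most $(\lambda+1+o(1))n$ nonneighbors in all.

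Clean $G$, and delete $o(n)$ further vertices to make the parts equal in size. The resulting graph $G^*$ is $K_{t+1}$-free and has minimum degree at least $(r-1-\lambda-o(1))n$. By Theorem~\ref{thm:main}, it has a proper coloring with classes $U_1,\ldots,U_t$. Passing to a subsequence, we may assume that $|V_i\cap U_j|/n\to x_{ij}$ for all $i,j$. The limit matrix is optimal, so its column sums satisfy $\sigma_j\ge\lambda$. It follows that each vertex of $U_j$ has at most $(1+o(1))n$ nonneighbors in the other classes. This holds in $G^*$, and hence in $G$.

Fix $0<\xi<1/4$. If $\kappa=1$, choose it so that $\sigma_j\ge\lambda+3\xi$ for all $j$. From now on, adjacency refers to $G$.

\begin{claim}\label{clm:many}
There is $\beta>0$ such that the following holds for large $n$. Let $\varnothing\ne Q\subseteq[t]$, and let $B_j\subseteq U_j$, $j\in Q$, satisfy
\[
\sum_{j\in S}|B_j|\ge(2|S|-2+\xi)n\qquad\text{for every nonempty }S\subseteq Q.
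\]
Then at least $\beta n^{|Q|}$ cliques consist of one vertex from each $B_j$.
\end{claim}

\begin{proof}
This is clear for $|Q|=1$. If it fails for some $Q$ with $|Q|\ge2$, then along a subsequence the graph of edges between the sets $B_j$ has $o(n^{|Q|})$ copies of $K_{|Q|}$. Clean this graph, and apply Lemma~\ref{lem:Haxell} to its complement. We obtain a nonempty $S\subseteq Q$ with
\[
\sum_{j\in S}|B_j|-o(n)\le2(|S|-1)(1+o(1))n,
\]
a contradiction.
\end{proof}

Let $C_j$ be the set of vertices of $G$ with fewer than $\xi n$ neighbors in $U_j$. A vertex of $C_j$ has at most $(1+\xi+o(1))n$ nonneighbors outside $U_j$, so the sets $C_j$ are disjoint. Call a vertex \emph{bad} if it lies in none of them.

\begin{claim}\label{clm:few}
There are $o(s)$ bad vertices, and the sets $C_j$ span $o(s^\kappa n^{2-\kappa})$ edges in total.
\end{claim}

\begin{proof}
For a bad vertex $v$, put $B_j=N(v)\cap U_j$. Then $|B_j|\ge\xi n$ for all $j$. For $|S|\ge2$,
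\[
\sum_{j\in S}|B_j|\ge(|S|\lambda-\lambda-1-o(1))n\ge(2|S|-2+\xi)n.
\]
By Claim~\ref{clm:many}, $v$ lies in at least $\beta n^t$ copies of $K_{t+1}$.

Two adjacent vertices of $C_j$ have at least $(\lambda-2-2\xi-o(1))n\ge2n$ common neighbors in each $U_i$ with $i\ne j$. By Claim~\ref{clm:many}, their edge lies in at least $\beta n^{t-1}$ copies of $K_{t+1}$. Each copy contains boundedly many vertices and edges, and $s\le n$, so both assertions follow.
\end{proof}

Call a vertex of $C_j$ \emph{typical} if it has fewer than $s/2$ neighbors in $C_j$. By Claim~\ref{clm:few}, all but $o(s^{\kappa-1}n^{2-\kappa})$ vertices of $\bigcup_jC_j$ are typical.

\begin{claim}\label{clm:cells}
There is a set $Z$ of $o(s)$ vertices, containing all bad vertices, such that every nonempty set $(V_i\cap C_j)\setminus Z$ contains a typical vertex.
\end{claim}

\begin{proof}
If $\kappa=2$, let $Z$ consist of the bad vertices and the vertices of $\bigcup_jC_j$ that are not typical.

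If $\kappa=1$, let $Z$ be the set of bad vertices. Suppose that $v\in V_i\cap C_j$. Then $v$ has at least $(\lambda+2\xi-o(1))n$ nonneighbors in $U_j$, and at most $\lambda n+r$ of them lie outside $V_i$. Hence $|V_i\cap U_j|\ge(2\xi-o(1))n$. Since $U_j$ spans $o(n^2)$ edges of $G$, all but $o(n)$ of its vertices lie in $C_j$. Thus $|V_i\cap C_j|\ge\xi n$, and only $o(n)$ of these vertices fail to be typical.
\end{proof}

If $V_i\cap C_j$ contains a typical vertex, then $|C_j\setminus V_i|<L(n)-s+s/2$. By Claim~\ref{clm:cells}, the matrix with entries $|(V_i\cap C_j)\setminus Z|$ therefore has load less than $L(n)-s/2$. Every row has a positive entry, since $|Z|<n$. For each $i$, add $|V_i\cap Z|$ to a positive entry of row $i$. The resulting integer matrix has all row sums $n$ and load less than
\[
L(n)-s/2+|Z|<L(n).
\]
This contradicts the definition of $L(n)$ and proves Theorem~\ref{thm:count}.

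\end{document}
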